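\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\pdeg}{par.deg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Parahoric torsors with a polar set of parabolic points]{Parahoric torsors over curves with a polar set of parabolic points}
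\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parahoric torsor; polystability; polar set; flat connection.}

\begin{abstract}
We define parahoric $G$--torsors on a compact Riemann surface $X$ when the set $D$ of parabolic points is any closed set of logarithmic capacity zero; the weights then form a measure. We prove that the polystable torsors correspond bijectively to the conjugacy classes of homomorphisms of bounded variation from $\pi_1(X\setminus D)$ to a maximal compact subgroup of $G$. Neither the condition on the capacity nor the condition on the variation can be weakened.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected Riemann surface, and let $G$ be a connected complex reductive group with a maximal compact subgroup $K$. Take a nonempty closed subset $D\subset X$, and put $Y=X\setminus D$.

For $D$ finite and $G$ simple and simply connected, Balaji, Biswas and Pandey proved that a parahoric torsor with real weights is polystable precisely when it arises from a homomorphism $\pi_1(Y)\to K$ \cite[Theorem 10.5]{BBP}. Here we only assume that $D$ is \emph{polar}, meaning of logarithmic capacity zero. So $D$ may be any countable closed set, or a thin Cantor set, and $\pi_1(Y)$ need not be finitely generated. Our main result, Theorem \ref{main}, is a bijection
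\[
\left\{\begin{array}{c}\rho:\pi_1(Y)\to K\text{ of bounded}\\ \text{variation, up to conjugacy}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{polystable parahoric $G$--torsors}\\ \text{on $(X,D)$, up to isomorphism}\end{array}\right\},
\]
under which irreducible homomorphisms go to stable torsors. Bounded variation means that the sums $\sum_i\|\rho(\partial Q_i)-1\|$, taken over disjoint discs $Q_i\subset X$ with boundary in $Y$, are bounded. For finite $D$ this is automatic, and the theorem of \cite{BBP} is recovered.

The first difficulty is to extend a flat bundle across $D$. Deligne's construction \cite{De} uses the monodromy around an isolated puncture, and $D$ may have no isolated point. We prove that an extension of moderate growth exists if and only if $\rho$ has bounded variation (Proposition \ref{extension}).

The second difficulty is the notion of weight. The weights form a measure $\mu$ on $D$. At an atom of $\mu$ a weight is a point of the Bruhat--Tits building, as usual. At the other points it is a real filtration of the fibre, which we extract from a flat metric by an Oseledets type argument. These filtrations cannot be prescribed arbitrarily. We find an explicit condition, called coherence, which is necessary and sufficient for them to come from a local flat metric (Propositions \ref{weights} and \ref{local}). It is vacuous when $D$ is countable.

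One might hope for such a theorem for all closed sets and all homomorphisms. Section \ref{sharp} shows that both extensions are false. If $D$ is not polar, then even unstable bundles carry bounded flat metrics on $Y$. If $D$ is infinite, then there are homomorphisms with no moderate extension; we do not classify those.

\subsection{Origins}

The theorem of Narasimhan and Seshadri \cite{NS} was extended to principal bundles by Ramanathan \cite{Ra}, and to parabolic vector bundles by Mehta and Seshadri \cite{MS}; see also \cite{Bi,Si}. Weights in an apartment appear in the work of Boalch \cite{Bo} and of Balaji and Seshadri \cite{BS}, who proved the parahoric theorem for rational weights. Since \cite{BBP}, the theory has been developed for Higgs bundles \cite{BGM,HKSZ}, for group schemes that are not generically split \cite{DH,PR}, and for parabolic sheaves on compact K\"ahler manifolds \cite{JL}. We do not consider those directions. In all these works the parabolic divisor has finitely many components, and we know of no earlier version of the correspondence for infinite $D$.

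The closest analytic result is Mochizuki's theorem \cite{Mo} on analytically stable bundles over noncompact manifolds. It starts from a given reference metric, whereas much of our work goes into constructing and classifying the metrics near $D$. As in \cite{Mo}, we solve Donaldson's Dirichlet problem \cite{Do2} on an exhaustion. The use of a limiting holomorphic map to contradict stability goes back to \cite{Do1}. For uniqueness on parabolic surfaces, compare \cite[Proposition 8.18]{LM}. Summable families of nonarchimedean norms occur in the adelic bundles of \cite{CM}. Coherence is analogous to the H\"older continuity of Oseledets flags on sets of large measure \cite{ABF}.

\section{Preliminaries}

Until Section \ref{sharp}, the set $D$ is closed and polar.

\subsection{Potentials}

We use the following facts \cite{Ran}. The set $D$ has length zero, so it is totally disconnected. It disconnects no domain, and it carries no nonzero measure of finite energy. Subharmonic functions that are bounded above extend across it, and so do bounded holomorphic functions.

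A \emph{disc} is a smoothly bounded Jordan domain in $X$; it is \emph{admissible} if its boundary lies in $Y$. One can cover $D$ by finitely many arbitrarily small admissible discs with disjoint closures. A \emph{chart} is an admissible disc $B$ with a coordinate near $\overline B$ in which its diameter is less than $1$. Covers of $D$ by charts are always finite, with disjoint closures.

Normalize the Laplacian by $\Delta\log|z|=\delta_0$. A locally integrable function $u$ is \emph{$\delta$--subharmonic} if $\Delta u$ is a locally finite signed measure. Write $\DD(x,r)$ for a round disc, and $A_ru(x)$ for the area mean of $u$ over it. For a finite positive measure $\mu$ on a chart $B$, put
\[
U^\mu(z)=\int\log\frac1{|z-y|}\,d\mu(y),
\]
\[
\tau_x(r)=\tau^\mu_x(r)=\int\log\frac{1}{\max(|x-y|,r)}\,d\mu(y)=\int_r^1\mu(\DD(x,t))\frac{dt}t .
\]
With bounds depending only on the mass of $\mu$, we have
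\begin{equation}\label{tau}
U^\mu\geq\tau_x(r)-O(1)\ \text{ on }\DD(x,r),\qquad A_r|U^\mu-\tau_x(r)|(x)=O(1).
\end{equation}
Also $\tau_y(r')=\tau_x(r)+O(1)$ if $|x-y|\le r$ and $r/2\le r'\le 2r$. The Green potential of $\mu$ in a domain $Q$ is denoted by $\Gamma_Q\mu$. Note that $0\le\Gamma_Q\mu\le U^\mu$ for $Q\subset B$.

\begin{lemma}\label{pot}
Let $B$ be a chart.
\begin{enumerate}
\item Let $\mu$ be a finite positive measure on $D\cap B$, and let $u$ be $\delta$--subharmonic on $B$. For $\mu$--almost every $x$, as $r\to0$,
\[
\tau_x(r)\to\infty,\qquad A_ru(x)/\tau_x(r)\to-\frac{d\,\Delta u}{d\mu}(x).
\]
\item Let $u$ be subharmonic on $B\setminus D$, and $v$ superharmonic on $B$. If $u\le v$, then $u$ is $\delta$--subharmonic on $B$ and $\Delta u\ge\Delta v$. If $|u|\le v$, then $|\Delta u|\le-\Delta v$ as measures on $D$.
\item If $f$ is meromorphic on $B\setminus D$ and $\log|f|$ is $\delta$--subharmonic on $B$, then $f$ is meromorphic on $B$.
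\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of $\mu$ to $\{U^\mu\le M\}$ has finite energy, so it vanishes. Hence $\tau_x(r)\uparrow U^\mu(x)=\infty$ almost everywhere. By Jensen's formula,
\[
A_ru(x)=-\int_r^{r_0}(\Delta u)(\DD(x,t))\,\frac{dt}t+O(1).
\]
Now apply Besicovitch's differentiation theorem to $(\Delta u)(\DD(x,t))/\mu(\DD(x,t))$.

(2) The function $u-v\le 0$ extends subharmonically. If also $u+v\ge0$, apply (1) to $u+v$ and the measure $|\Delta(u+v)|$ restricted to $D$. This gives $\Delta(u+v)\le0$ on $D$.

(3) The measure $\sigma=\Delta\log|f|$ is finite near $D\cap B$. So $f$ has finitely many zeros and poles there, and we remove them by a rational factor. By the argument principle, $\sigma$ is integral on the open and closed subsets of $D\cap B$. Every point $x$ has such a neighbourhood $O$ with $|\sigma|(O\setminus\{x\})<1/2$. It follows that $\sigma|_O$ is an integer multiple of $\delta_x$. After multiplication by another rational function, $\log|f|$ is harmonic near $D\cap B$. Then $f$ is bounded there, and it extends.
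\end{proof}

\subsection{Metrics}

Embed $G$ in $\GL(V)$, with $V$ Hermitian, so that $K=G\cap{\rm U}(V)$ and $G$ is stable under adjoints. Matrices carry the operator norm. Put
\[
\fm=\sqrt{-1}\Lie(K),\qquad N=\{g^*g\mid g\in G\}=\exp\fm .
\]
Let $\fa\subset\fm$ be a maximal abelian subspace, with a closed Weyl chamber $\fa^+$. All $G$--modules are given $K$--invariant inner products.

A \emph{metric} $h$ on a holomorphic $G$--bundle $E$ is a smooth reduction of structure group to $K$. In a frame it is a map to $N$. A chart will always come with a holomorphic frame of $E$ near its closure. Let $F_h$ be the curvature of the Chern connection, and let $|F_h|$ be the norm of $F_h/2\pi$ on $E(V)$, viewed as a measure. The metric is \emph{flat} if $F_h=0$; equivalently, $h=f^*f$ locally, with $f$ holomorphic and $G$--valued. By Montel's theorem, locally bounded families of flat metrics are normal.

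We use the pointwise distance
\[
d(h,k)=\max_{0\neq v\in E(V)}\bigl|\log|v|_h-\log|v|_k\bigr| .
\]
Thus $d(1,e^{2\theta})=\|\theta\|$. Operator monotonicity of the logarithm gives $\|\log h-\log k\|\le 2d(h,k)$.

A nonzero holomorphic map $\Phi$ between Hermitian vector bundles, with curvatures $F$ and $F'$, satisfies $\Delta\log\|\Phi\|\ge-|F|-|F'|$. To see this standard inequality, bound $\|\Phi\|$ below by $|\langle\ell,\Phi s\rangle|/|\ell||s|$, where the holomorphic sections $\ell,s$ attain the norm at a given point and have zero covariant derivative there. In particular,
\begin{equation}\label{sub}
\Delta\, d(h,k)\ge-|F_h|-|F_k| .
\end{equation}

\begin{proposition}[Donaldson]\label{dirichlet}
Let $E$ be a holomorphic $G$--bundle near a compact connected Riemann surface with nonempty smooth boundary. Every smooth metric along the boundary extends uniquely to a flat metric, smooth up to the boundary.
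\end{proposition}

\begin{proof}
For vector bundles this is \cite[Theorem 1]{Do2}. Let $k$ be the solution on $E(V)$. The nearest point projection to the totally geodesic submanifold $N$ gives $k=he^s$, with $h$ a metric on $E$ and $s$ orthogonal to $E(\Lie G)$. Therefore
\[
0=\tr\bigl(s(F_k-F_h)\bigr)=\tfrac12\bar\partial\partial\tr s^2-\tr\bigl(\bar\partial s\wedge e^{-s}\partial_he^s\bigr).
\]
This shows that $\tr s^2$ is subharmonic. It vanishes on the boundary, so $s=0$.
\end{proof}

We also need the deterministic form of Oseledets' theorem.

\begin{theorem}[Kaimanovich \cite{Ka}]\label{kai}
Let $p_n\in N$ satisfy $d(p_n,p_{n+1})=o(n)$, and assume that $n^{-1}\log\|\wedge^jp_n\|$ converges for every $j$. Then $d(p_n,e^{-2n\theta})=o(n)$ for some $\theta\in\fm$.
\end{theorem}

It is enough to know this for $\GL(V)$, because $\theta=-\lim(\log p_n)/2n$.

\section{Weights and parahoric torsors}

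\subsection{Weights}

Let $E$ be a holomorphic $G$--bundle on $X$, and $\mu$ a finite positive measure on $D$. In a chart, $U^\mu$ and $\tau_x$ are formed with the restriction of $\mu$. A change of chart alters them by bounded amounts near a given point. We ignore the null set where $\tau_x$ stays bounded.

A \emph{weight} at $x$ is a pair $(e,\theta)$, where $e$ is a germ of holomorphic frame at $x$ and $\theta\in\fm$. Its \emph{model} is the metric given in the frame $e$ by
\[
k_x(z)=\exp\bigl(-2\tau_x(|z-x|)\,\theta\bigr).
\]
Two weights are identified if their models satisfy $A_rd(k_x,k'_x)(x)=o(\tau_x(r))$.

If $x$ is an atom of mass $m$, then $\tau_x(r)\sim m\log(1/r)$, and the model may be replaced by $|z-x|^{2m\theta}$. So a weight is a point $m\theta$ of the extended Bruhat--Tits building at $x$, in the apartment given by $e$. Its stabilizer is the parahoric group of those $g$ for which $z^{m\theta}gz^{-m\theta}$ and its inverse are bounded \cite{Bo}. Any two points of the building lie in a common apartment \cite{BT}, and parahoric groups are open. Hence every point of the building is obtained from a convergent holomorphic frame.

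If $x$ is not an atom, then $\tau_x(r)=o(\log(1/r))$, so only the value $e(x)$ matters. By the Iwasawa decomposition, the weight has a unique representative $\theta_x\in\fm$ in the frame of the chart. We always use that representative. Such a weight is a real filtration of the fibre $E_x$.

\subsection{Parahoric torsors}

\begin{definition}
A \emph{weighted bundle} is a triple $(E,\mu,\theta)$, where $\theta$ is a measurable family of weights $(e_x,\theta_x)$, defined $\mu$--almost everywhere, with $\|\theta_x\|$ bounded. For $\mu'\ge\mu$ we identify it with $(E,\mu',\theta\,d\mu/d\mu')$.
\end{definition}

Lemma \ref{pot}(1), applied to $U^\mu$, gives $\tau^\mu_x/\tau^{\mu'}_x\to d\mu/d\mu'$ almost everywhere for $\mu'$. So this identification respects the models. An \emph{isomorphism} of weighted bundles is an isomorphism $\Phi$ over $Y$, meromorphic on $X$, that matches the weights. Here the weights are compared using a common measure with atoms at the poles of $\Phi^{\pm1}$.

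\begin{definition}\label{parahoric}
A weighted bundle is a \emph{parahoric torsor} if some representative is \emph{coherent} in each chart of some cover. This means that the non-atomic part of $\mu$ is carried, up to arbitrarily small mass, by a compact set $S$ of non-atoms for which, as $t\to\infty$,
\begin{equation}\label{coh}
\sup\bigl\{d(e^{-2t\theta_x},e^{-2t\theta_y})\ \big|\ x,y\in S,\ \tau_x(|x-y|)\ge t\bigr\}=o(t).
\end{equation}
\end{definition}

Propositions \ref{weights} and \ref{local} will show that coherence is independent of the choices.

\begin{remark}\label{countable}
If $D$ is countable, then $\mu$ is atomic and coherence is vacuous. A parahoric torsor is then a bundle $E$ with a point of the building at each $x\in D$, such that the distances from these points to the vertices defined by $E$ are summable. For $D$ finite and $G$ simple and simply connected, these are the parahoric torsors of \cite{BS,BBP}.
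\end{remark}

\begin{remark}
Weights that are H\"older continuous in $x$ are coherent. Indeed, $\|e^{-t\theta_x}e^{t\theta_y}-1\|\le te^{Ct}\|\theta_x-\theta_y\|$, and $\tau_x(r)=o(\log(1/r))$ uniformly on sets of large measure. For incoherent weights, see Remark \ref{incoherent}.
\end{remark}

\subsection{Adapted metrics}

\begin{definition}
A metric $h$ on $E|_Y$ is \emph{moderate} if, for some finite measure $\mu$ on $D$,
\begin{equation}\label{mod}
d(h,1)\le C(1+U^\mu)
\end{equation}
in each chart of a cover. It is \emph{adapted} to a weighted bundle if some representative $(E,\mu,\theta)$ satisfies \eqref{mod} and
\begin{equation}\label{track}
A_rd(h,k_x)(x)=o(\tau_x(r))\quad\text{for $\mu$--almost every }x .
\end{equation}
\end{definition}

For finite $D$, condition \eqref{mod} is the usual polynomial growth. Both conditions persist when $\mu$ is enlarged, and \eqref{track} holds for every representative. A metric is adapted to at most one weighted structure on $E$. We use the same terms over a single chart.

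\begin{lemma}\label{compare}
Let $h,h'$ be flat metrics on $B\setminus D$ satisfying \eqref{mod}. Let $\eta\ge 0$ be a bounded measurable function such that
\[
\limsup_{r\to0}A_rd(h,h')(x)/\tau_x(r)\le\eta(x)
\]
almost everywhere. Then $\Delta d(h,h')\ge-\eta\mu$ on $B$. If $d(h,h')$ tends to $0$ at $\partial B$, then $d(h,h')\le\Gamma_B(\eta\mu)$.
\end{lemma}

\begin{proof}
The function $d(h,h')$ is subharmonic off $D$ by \eqref{sub}. By Lemma \ref{pot}(2), its Laplacian on $D$ has a bounded density with respect to $\mu$. By Lemma \ref{pot}(1), this density is at least $-\eta$. The last assertion is the maximum principle.
\end{proof}

\begin{lemma}\label{isom}
Let two weighted bundles be given with adapted metrics. A holomorphic isometry between them over $Y$ is an isomorphism of weighted bundles.
\end{lemma}

\begin{proof}
In a chart, the entries $f$ of the isometry and of its inverse satisfy $\log|f|\le C(1+U^\mu)$. They are meromorphic by Lemma \ref{pot}(2) and (3). The weights match by \eqref{track}.
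\end{proof}

\section{The weights of a flat metric}

\begin{proposition}\label{weights}
A moderate flat metric $h$ on $B\setminus D$ is adapted to a unique weighted structure. Every representative of this structure is coherent.
\end{proposition}

\begin{proof}
Rescale $\mu$ so that $d(h,1)\le C+U^\mu$. By Lemma \ref{pot}(2), every flat metric $H$ on a subdomain of $B$ satisfies
\begin{equation}\label{dom}
\Delta d(h,H)\ge-\mu .
\end{equation}
Fix $x\in D\cap B$ and take it as the origin. Write $\DD_r=\DD(x,r)$ and $\tau=\tau_x$. Call $r$ \emph{good} if $\partial\DD_r\subset B\setminus D$. Almost all small $r$ are good.

\emph{Step 1: atoms.} Let $x$ have mass $m>0$, and put $\mu'=\mu-m\delta_x$. For good $r<R$, let $H_r$ be the flat metric on the annulus $r<|z|<R$ with the same boundary values as $h$. By \eqref{dom}, we have $d(h,H_r)\le U^{\mu'}$. So the subharmonic function $d(H_r,1)$ is at most $C+2U^\mu$. Averaging over $\DD(z,|z|/2)$ bounds it by $C'(1+\log(1/|z|))$ for $2r<|z|<R/2$.

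As $r\to0$, a subsequence converges to a flat metric $H$ on a punctured disc. It has polynomial growth, and $d(h,H)\le U^{\mu'}$. Write $H=f^*f$, with $f$ multivalued of monodromy $e^{2\pi\sqrt{-1}\xi}$, where $\xi\in\fm$. Then $g=z^{-\xi}f$ is meromorphic and $H=g^*|z|^{2\xi}g$. Thus $H$ defines a point of the building, and hence a weight at $x$. As $\mu'$ has no atom at $x$, we have $A_rU^{\mu'}(x)=o(\log(1/r))$. This proves \eqref{track} at $x$. The bound on $d(h,1)$ gives $\|\theta_x\|\le1$.

\emph{Step 2: non-atoms.} Suppose that $\mu(\{x\})=0$. For good $r$, let $H_r$ now be the flat metric on $\DD_r$ that equals $h$ on $\partial\DD_r$. Put
\[
\gamma(r)=H_r(x),\qquad\omega(r)=\sup_{\DD_{r/2}}d(H_r,\gamma(r)).
\]
By \eqref{dom}, we have $d(h,H_r)\le\Gamma_{\DD_r}\mu$. For good $r'<r$, the mean of the right side over $\partial\DD_{r'}$ is $\tau(r')-\tau(r)$. Since $d(H_{r'},H_r)$ is subharmonic, the Poisson formula gives
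\begin{equation}\label{lip}
d(\gamma(r'),\gamma(r))\le\tau(r')-\tau(r),\qquad
\sup_{\DD_{r'/2}}d(H_{r'},H_r)\le3\bigl(\tau(r')-\tau(r)\bigr).
\end{equation}

We claim that $\omega(r)$ is bounded as $r\to0$. Write $H_r=f^*f$ and $\varphi=f\cdot f(x)^{-1}$. Then $\|\varphi^{\pm1}\|\le e^{\omega(r)}$ on $\DD_{r/2}$. By the Schwarz lemma, $\|\varphi^{\pm1}-1\|\le2\delta e^{\omega(r)}$ on $\DD_{\delta r/2}$ for $0<\delta<1$. Take $r$ so small that $\mu(\DD_r)\le1/8$. Together with \eqref{lip}, we get
\begin{equation}\label{contract}
\omega(\delta r)\le\tfrac12\log(1/\delta)+2\delta e^{\omega(r)}
\end{equation}
whenever $\delta r$ is good. Choosing $\delta$ between $e^{-\omega(r)-2}$ and $e^{-\omega(r)-1}$ gives $\omega(\delta r)\le\omega(r)/2+2$. Iteration produces good radii tending to $0$, along which $\omega$ is bounded and the successive ratios are bounded below. The claim now follows from \eqref{contract}. Consequently,
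\begin{equation}\label{nearconst}
A_{r/2}\,d(h,\gamma(r))(x)\le\omega(r)+A_{r/2}\Gamma_{\DD_r}\mu(x)=O(1).
\end{equation}

The functions $u_j=\log\|\wedge^jh\|$ are subharmonic off $D$, and $|u_j|\le2j\,d(h,1)$. By Lemma \ref{pot}, for almost every $x$ we have $\tau(r)\to\infty$, and all the ratios $A_ru_j(x)/\tau(r)$ converge. For such $x$, choose good $r_n$ with $|\tau(r_n)-n|<1$. By \eqref{lip} and \eqref{nearconst}, Theorem \ref{kai} applies to $p_n=\gamma(r_n)$. It gives $\theta_x\in\fm$, with $\|\theta_x\|\le 1$, such that
\begin{equation}\label{track2}
A_r\,d\bigl(h,e^{-2\tau_x(r)\theta_x}\bigr)(x)=o(\tau_x(r)).
\end{equation}
This is equivalent to \eqref{track}, because the mean of $|\tau_x(|z-x|)-\tau_x(r)|$ over $\DD_r$ is bounded. Finally, $\theta_x=-\lim A_r(\log h)(x)/2\tau_x(r)$ is measurable in $x$.

\emph{Step 3: coherence.} Take any representative. By Egorov's theorem, \eqref{track2} holds uniformly on a compact set $S$ of non-atoms that omits arbitrarily little non-atomic mass. Let $x,y\in S$ with $\tau_x(|x-y|)\ge t$. Choose $r\ge|x-y|$ with $\tau_x(r)=t$. Then $r\to0$ uniformly as $t\to\infty$. Both $\tau_y(r)$ and $\tau_x(2r)$ equal $t+O(1)$. Averaging the triangle inequality over $\DD(y,r)\subset\DD(x,2r)$ gives
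\[
d(e^{-2t\theta_x},e^{-2t\theta_y})\le4A_{2r}d(h,e^{-2t\theta_x})(x)+A_rd(h,e^{-2t\theta_y})(y)=o(t).\qedhere
\]
\end{proof}

\section{Local construction of flat metrics}

We now prove the converse. Fix a chart $B$ and a coherent structure $(\mu,\theta)$ on it. At a non-atom, write $\theta_x=u_x\lambda_xu_x^{-1}$ with $u_x\in K$ and $\lambda_x\in\fa^+$. Fix $0<\eps<1$. For $\lambda\in\fa^+$, choose $0<\delta(\lambda)\le\eps/8$ such that
\[
8\delta(\lambda)\le\eps|a-b|
\]
for all distinct eigenvalues $a,b$ of $\lambda$ on $V$.

\begin{lemma}\label{tree}
Let $S$ be a compact set of non-atoms, of positive measure, satisfying \eqref{coh}. Suppose that $\|\lambda_x-\lambda\|<\delta(\lambda)$ for all $x\in S$ and one $\lambda\in\fa^+$. Put $\xi_x=(1-\eps)u_x\lambda u_x^{-1}$. Then there is a metric $h_S$ on $B\setminus S$ satisfying \eqref{mod}, with $\int|F_{h_S}|<\infty$, such that for almost every $x\in S$,
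\[
A_r\,d\bigl(h_S,e^{-2\tau_x(r)\xi_x}\bigr)(x)=o(\tau_x(r)).
\]
\end{lemma}

\begin{proof}
Let $\nu=\mu|_S$ and $U=U^\nu$, considered on all of $\CC$. Put $\Omega_0=\CC$, and $\Omega_j=\{U>j\}$ for $j\ge1$. The metric will be built along the tree of components of these open sets.

\emph{Step 1.} Let $x,y\in S$ lie in one component of $\Omega_j$, with $j\ge1$, and put $r=|x-y|$. That component meets every circle $|z-x|=s$ with $0<s<r$. Hence
\[
j<\int\log\frac1{\bigl||w-x|-s\bigr|}\,d\nu(w).
\]
Averaging over $s\in(0,r)$ gives $j\le\tau^\nu_x(r)+O(1)\le\tau_x(r)+O(1)$.

So \eqref{coh} applies to $x,y$ at time $t=j+2$, up to a bounded error. With $u=u_x^{-1}u_y$, it says that $\|e^{\mp t\lambda_x}ue^{\pm t\lambda_y}\|\le e^{o(t)}$. Write $\delta=\delta(\lambda)$. For large $j$, the blocks of $u$ between the eigenspaces of $\lambda$ therefore satisfy
\[
\|u_{ab}\|\le e^{(3\delta-|a-b|)t}.
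\]
For $0\le s\le t$, the off-diagonal blocks of $e^{-s(1-\eps)\lambda}ue^{s(1-\eps)\lambda}$ are thus $O(e^{-5\delta t})$. Its diagonal blocks are those of $u$. We obtain
\begin{equation}\label{close}
e^{-s\xi_x}e^{s\xi_y}=1+O(e^{-5\delta j})\quad(0\le s\le j+2),\qquad\xi_x-\xi_y=O(e^{-5\delta j}).
\end{equation}

\emph{Step 2.} For a component $\Omega$ of $\Omega_j$, with $j\geq 1$, let $\Omega'$ be the component of $\Omega_{j-1}$ containing it. For every component choose a point $y_\Omega\in S$. Take it in $\Omega$ if $\Omega$ meets $S$, and put $y_\Omega=y_{\Omega'}$ otherwise. Write $\xi_\Omega=\xi_{y_\Omega}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

Put $g=e^{-U\xi_\CC}$ on $\{U\le1\}$. On $\Omega\cap\{U\le j+1\}$, put
\[
g=q\,e^{-U\xi_{\Omega'}},\qquad q=e^{-s\xi_\Omega}e^{s\xi_{\Omega'}},\qquad s=U\chi(U-j).
\]
These formulas patch to a smooth map $g:\CC\setminus S\to G$. The metric $h_S=g^*g$ satisfies \eqref{mod}.

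On each piece $g$ is a function of $U$; a dot will denote its derivative. The points $y_\Omega$ and $y_{\Omega'}$ are equal, or both lie in $\Omega'$. By \eqref{close}, the matrices $q-1$, $\dot q$ and $\ddot q$ are $O(e^{-\delta j})$. Hence $b=\dot gg^{-1}$ satisfies $b=-\xi_{\Omega'}+O(e^{-\delta j})$ and $\dot b=O(e^{-\delta j})$. As $U$ is harmonic off $S$,
\[
F_{h_S}=g^{-1}\bigl(\dot b+\dot b^*+[b^*,b]\bigr)g\ \bar\partial U\wedge\partial U .
\]
So $|F_{h_S}|\le Ce^{-\delta j}|\nabla U|^2$ on $\{j<U\le j+1\}$, and $F_{h_S}=0$ on $\{U\le1\}$. Testing $-\Delta U=\nu$ against a truncation of $U$ gives $\int_{\{j<U<j+1\}}|\nabla U|^2\le2\pi\nu(S)$. Therefore $\int|F_{h_S}|<\infty$.

\emph{Step 3.} For almost every $x\in S$, we have $\tau_x\to\infty$ and $\tau_x^\nu/\tau_x\to1$. By \eqref{tau}, the disc $\DD(x,r)$ lies in one component $\Omega^0$ of $\Omega_j$, for some $j=\tau^\nu_x(r)-O(1)$. Take $z\in\DD(x,r)\setminus S$. By \eqref{close}, $h_S(z)$ is at a bounded distance from $e^{-2U(z)\xi_\Omega}$ for a component $\Omega\subset\Omega^0$. Since $\Omega^0$ meets $S$, it contains $y_\Omega$. Applying \eqref{close} to $x$ and $y_\Omega$ gives
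\[
d\bigl(h_S(z),e^{-2j\xi_x}\bigr)\le C\bigl(1+U(z)-j\bigr).
\]
The mean of the right side over $\DD(x,r)$ is bounded, by \eqref{tau}.
\end{proof}

\begin{proposition}\label{local}
A coherent structure on $B$ admits an adapted flat metric on $B\setminus D$.
\end{proposition}

\begin{proof}
Countably many of the balls $\|\lambda'-\lambda\|<\delta(\lambda)$ cover $\fa^+$. So we can choose finitely many atoms, and finitely many disjoint sets $S$ as in Lemma \ref{tree}, whose union $Z$ satisfies $\mu(B\setminus Z)<\eps$.

Using cutoff functions, choose a metric $h_0$ on $\overline B\setminus Z$ with the following properties. It equals $h_S$ near each $S$. Near each chosen atom $x$, of mass $m$, it equals $|z-x|^{2m\theta_x}$ in the frame $e_x$. Near $\partial B$ it equals $1$. Then $\beta=|F_{h_0}|$ is a finite measure, and $\beta(D)=0$. On $S$ we have $d(e^{-2t\xi_x},e^{-2t\theta_x})\le C\eps t$. Hence, almost everywhere,
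\begin{equation}\label{eta}
\limsup_{r\to0}A_rd(h_0,k_x)(x)/\tau_x(r)\le\eta_\eps(x),
\end{equation}
where $\eta_\eps=C\eps$ on $Z$ and $\eta_\eps=C$ elsewhere. This constant $C$ does not depend on $\eps$, so $\int\eta_\eps\,d\mu=O(\eps)$.

Exhaust $\overline B\setminus D$ by complements of finite unions of small admissible discs. On each, solve the Dirichlet problem with boundary value $h_0$. By \eqref{sub}, the solutions are within $\Gamma_B\beta$ of $h_0$. This bound is continuous off $D$ and vanishes on $\partial B$. So a subsequence converges to a flat metric $h^\eps$ on $B\setminus D$, with $d(h^\eps,h_0)\le\Gamma_B\beta$.

By Lemma \ref{pot}(1), we have $A_r\Gamma_B\beta(x)=o(\tau_x(r))$ almost everywhere. Thus $h^\eps$ also satisfies \eqref{eta}. The function $d(h^\eps,1)$ is subharmonic off $D$, and is at most $C_\eps(1+U^\mu)+\Gamma_B\beta$. Since $\beta(D)=0$, Lemma \ref{pot}(2) gives $\Delta d(h^\eps,1)\ge-C_\eps\mu$. So $h^\eps$ satisfies \eqref{mod}.

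Lemma \ref{compare} now gives
\[
d(h^\eps,h^{\eps'})\le\Gamma_B\bigl((\eta_\eps+\eta_{\eps'})\mu\bigr).
\]
As $\eps\to0$, the metrics $h^\eps$ therefore converge off $D$ to a flat metric $h$, and $d(h,h^\eps)\le\Gamma_B(\eta_\eps\mu)$. Hence $h$ satisfies \eqref{mod}. By Lemma \ref{pot}(1), it satisfies \eqref{eta} with $2\eta_\eps$ in place of $\eta_\eps$, for every $\eps$. Since $\inf_n\eta_{1/n}=0$ almost everywhere, $h$ is adapted.
\end{proof}

By patching, every parahoric torsor has an adapted metric on $Y$ which is flat near $D$. We call this a \emph{reference metric}.

\section{Stability of torsors}

\subsection{Associated constructions}

Let $\phi:G\to G'$ be a homomorphism of connected reductive groups, and choose $K'\supset\phi(K)$. Apply $\phi$ to the bundle and to the frames, and $d\phi$ to the $\theta_x$. This turns a parahoric $G$--torsor $\cE$ into a parahoric $G'$--torsor, because the induced map on metrics is Lipschitz for $d$. Adapted metrics go to adapted metrics. In particular, a $G$--module $W$ gives a parahoric $\GL(W)$--torsor $\cE(W)$.

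\subsection{Degree}

Let $L\subset E(W)$ be a line subbundle on $X$, with a local generator $s$ at $x$. Let $s_j$ be the components of $s$ in the frame $e_x$, for an eigenbasis of $\theta_x$ on $W$ with eigenvalues $a_j$. Put
\[
\wt_x(L)=\begin{cases}\min_j\bigl(a_j+{\rm ord}_x(s_j)/m\bigr)&\text{if $x$ is an atom of mass $m$,}\\ \min\{a_j\mid s_j(x)\ne0\}&\text{otherwise,}\end{cases}
\]
and define
\[
\pdeg L=\deg L+\int_D\wt_x(L)\,d\mu(x).
\]
For finite $D$ this is the usual parabolic degree.

\begin{lemma}\label{CW}
If $h$ is a reference metric, then $\pdeg L=\int_Yc_1(L,h)$, and the integral converges absolutely.
\end{lemma}

\begin{proof}
Near $D$, the function $\log|s|_h$ is subharmonic off $D$, and its absolute value is at most $C(1+U^\mu)$. The formula for the model and \eqref{track} give
\[
A_r\log|s|_h(x)=-\wt_x(L)\,\tau_x(r)+o(\tau_x(r)).
\]
By Lemma \ref{pot}, $\log|s|_h$ is $\delta$--subharmonic, with Laplacian $\wt(L)\mu$ on $D$. So a nonzero meromorphic section $\ell$ of $L$ satisfies
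\[
\Delta\log|\ell|_h={\rm div}(\ell)+\wt(L)\mu-c_1(L,h)|_Y .
\]
Integrate over $X$.
\end{proof}

In particular, the degree is invariant under isomorphisms of parahoric torsors.

\subsection{Stability}

A reduction of $E$ to a maximal parabolic subgroup $P$ gives a subgroup scheme $\mathcal P$ of the automorphism group scheme of $E$. Hence it gives a line subbundle $\det\Lie(\mathcal P)\subset E(\wedge^{\dim P}\Lie G)$. The following is modelled on \cite{Ra} and \cite[Definition 6.2]{BBP}.

\begin{definition}
A parahoric torsor $\cE$ is \emph{stable} if $\pdeg E(\chi)=0$ for every character $\chi$ of $G$, and
\[
\pdeg\det\Lie(\mathcal P)<0
\]
for every holomorphic reduction of $E$, over $X$, to a maximal parabolic subgroup. It is \emph{polystable} if it is isomorphic to the extension of structure group of a stable parahoric $M$--torsor, for a Levi subgroup $M\subset G$. We allow $M=G$.
\end{definition}

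For $\GL(W)$, polystability means being a direct sum of stable bundles of parabolic degree zero.

\section{Unitary representations and stability}

\subsection{Parahoric torsors from unitary representations}

A homomorphism $\rho:\pi_1(Y)\to K$ gives a holomorphic $G$--bundle $E_\rho$ on $Y$, with a flat metric $h_\rho$.

\begin{definition}
The \emph{variation} of $\rho$ is
\[
\Var(\rho)=\sup\sum_i\|\rho(\partial Q_i)-1\|,
\]
the supremum being over finite families of admissible discs $Q_i$ with disjoint closures. We say that $\rho$ has \emph{bounded variation} if $\Var(\rho)<\infty$.
\end{definition}

The terms depend only on conjugacy classes, and finiteness does not depend on $V$.

\begin{proposition}\label{extension}
The bundle $E_\rho$ has a holomorphic extension to $X$ for which $h_\rho$ is moderate if and only if $\rho$ has bounded variation.
\end{proposition}

\begin{proof}
Suppose that $h=h_\rho$ is moderate on an extension $E$. Choose $\mu$ so that \eqref{dom} holds on all domains in $X$. For an admissible disc $Q$, let $H$ be the flat metric on $E|_{\overline Q}$ that equals $h$ on $\partial Q$. In a holomorphic frame with $H=1$, we have $d(h,1)\le\Gamma_Q\mu$. So the inward normal derivatives on $\partial Q$ satisfy $\|\partial_nh\|\le2\partial_n\Gamma_Q\mu$.

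Since $h=1$ along $\partial Q$, the connection form $h^{-1}\partial h$ takes the value $-\frac{\sqrt{-1}}2\partial_nh$ on the unit tangent vector. This matrix is skew-Hermitian. Hence
\[
\|\rho(\partial Q)-1\|\le\int_{\partial Q}\partial_n\Gamma_Q\mu=2\pi\mu(Q),
\]
and $\Var(\rho)\le2\pi\mu(D)$.

Conversely, suppose that $\Var(\rho)<\infty$, and fix a chart $B$. Cover $D\cap B$ by admissible discs $Q_i\Subset B$ with disjoint closures and diameter less than $1/n$, each containing a point $x_i\in D$. Since $K$ is compact and connected, we can choose $\xi_i\in\fm$ with
\[
\|\xi_i\|\le C\|\rho(\partial Q_i)-1\|
\]
such that the flat metric $|z-x_i|^{2\xi_i}$ has holonomy conjugate to $\rho(\partial Q_i)$.

Inside each $Q_i$, replace $(E_\rho,h_\rho)$ by the trivial bundle with this metric. We get a holomorphic bundle on $\overline B$, with a metric $h_n$ that is flat away from the $x_i$. Solve the Dirichlet problem on $B$ with boundary value $h_n$, and take a holomorphic frame $e_n$ in which the solution is $1$. By Lemma \ref{pot}(2) and the maximum principle, in this frame
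\[
d(h_n,1)\le U^{\mu_n},\qquad\mu_n=\sum_i\|\xi_i\|\,\delta_{x_i}.
\]
The masses of the $\mu_n$ are at most $C\Var(\rho)$. So a subsequence converges weakly to a measure $\mu$ on $D$.

On any compact subset of $B\setminus D$, for large $n$, the $e_n$ are frames of $E_\rho$. They and their duals are uniformly bounded for $h_\rho$. By Montel's theorem, a subsequence converges to a holomorphic frame $e$ of $E_\rho$ on $B\setminus D$. In this frame $d(h_\rho,1)\le U^\mu$. Use $e$ to extend $E_\rho$ over $B$, and do this in each chart.
\end{proof}

For $\rho$ of bounded variation, Propositions \ref{extension} and \ref{weights} give a parahoric torsor $\cE_\rho$ to which $h_\rho$ is adapted. It is unique up to isomorphism, by Lemma \ref{isom}. For finite $D$ it is the torsor of \cite[Section 10.2]{BBP}, since the Chern connection of $|z|^{2\xi}$ is $d+\xi\,dz/z$.

\subsection{Flat metrics on stable torsors}

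Let $\cE$ be a parahoric torsor with a reference metric $h_0$. The measure $\beta=|F_{h_0}|$ has bounded density and compact support in $Y$. Exhaust $Y$ by smoothly bounded domains $Y_n\Subset Y$ containing this support. Let $h_n$ be the flat metric on $\overline Y_n$ that equals $h_0$ on $\partial Y_n$. If $\sup d(h_n,h_0)$ is bounded along a subsequence, then a further subsequence converges to a flat metric at a bounded distance from $h_0$. This limit is adapted.

\begin{proposition}\label{exist}
A stable parahoric torsor has an adapted flat metric.
\end{proposition}

\begin{proof}
Assume that $\sup d(h_n,h_0)\to\infty$. At each point of $Y_n$, choose a frame in which $h_0=1$ and $h_n=e^{2\kappa_n}$, with $\kappa_n\in\fa^+$. This defines a continuous function $\kappa_n$, vanishing on $\partial Y_n$, with $\|\kappa_n\|=d(h_n,h_0)$.

\emph{Step 1: the centre.} For a character $\chi$ of $G$, we have $\Delta\chi(\kappa_n)=c_1(E(\chi),h_0)$. This smooth form has integral zero, by stability and Lemma \ref{CW}. So it is the Laplacian of a smooth function on $X$. By the maximum principle, $\chi(\kappa_n)$ is uniformly bounded.

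\emph{Step 2: a divergent root.} For a maximal parabolic $P$, let $W_P\subset\wedge^{\dim P}\Lie G$ be the irreducible submodule generated by $\det\Lie P$. The closed orbit in the space of its lines is $G/P$. The duals of these modules are indexed by the simple roots $\alpha$; denote them by $W_\alpha$. The highest weight $\lambda_\alpha$ of $W_\alpha$ is a positive multiple of the fundamental weight of $\alpha$, and it lies in the root lattice.

The function $v_n^\alpha=\lambda_\alpha(\kappa_n)\ge0$ is the logarithm of the norm of the identity map
\[
(E(W_\alpha),h_0)\longrightarrow(E(W_\alpha),h_n).
\]
Extend it by zero to $X$. Then $\Delta v_n^\alpha\ge-C\beta$ on $X$. We use the standard compactness of quasi-subharmonic functions with maximum zero. After passing to a subsequence, each $v_n^\alpha-\max v_n^\alpha$ converges in $L^1(X)$ and almost everywhere.

The $\lambda_\alpha$ and the simple roots are two bases of the same space. So there are constants $c_n^\alpha$, invertible linear combinations of the maxima, such that each $\alpha(\kappa_n)-c_n^\alpha$ converges almost everywhere to a finite limit. The $c_n^\alpha$ are bounded below, since $\alpha(\kappa_n)\ge0$. If all were bounded, then so would be the maxima, and $\kappa_n$ would be uniformly bounded by Step 1. Hence, along a subsequence, there is a simple root $\alpha$ with $\alpha(\kappa_n)\to\infty$ almost everywhere. Fix it, and put
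\[
W=W_\alpha=W_P^*,\qquad v_n=v_n^\alpha,\qquad w=\lim\,(v_n-\max v_n).
\]

\emph{Step 3: a reduction over $Y$.} The Hermitian forms $q_n=e^{-2\max v_n}h_n$ on $E(W)$ satisfy $q_n\le h_0$. Locally they are of the form $f_n^*f_n$, with $f_n$ holomorphic. By Montel's theorem, a subsequence converges on $Y$ to a semidefinite form $q\le h_0$, locally of the form $f^*f$.

Relative to $h_0$, the largest eigenvalue of $q_n$ tends almost everywhere to $e^{2w}>0$. The other eigenvalues are smaller by a factor of at least $e^{2\alpha(\kappa_n)}$. Indeed, every other weight of $W$ is at most $\lambda_\alpha-\alpha$. So $f$ has generic rank one. Write $f=a\otimes\ell$, where $a$ is a holomorphic vector and $\ell$ is a nowhere vanishing local holomorphic section of $E(W_P)$.

The sections $\ell$ span a line subbundle $L\subset E(W_P)|_Y$. Almost everywhere, $L$ is the limit of the lines dual to the top eigenlines of $q_n$. These are extremal weight lines, so they lie in the closed orbit $E(G/P)$. Thus $L$ defines a reduction of $E|_Y$ to $P$.

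\emph{Step 4: extension to $X$.} In a chart, let $e_i$ be the frame of $E(W)$, and put $\ell_i=\langle\ell,e_i\rangle$. If $\ell_i\not\equiv0$, then $\log|e_i|_q$ is subharmonic off $D$ and at most $C(1+U^\mu)$. So it is $\delta$--subharmonic, by Lemma \ref{pot}(2). Now
\[
\log|\ell_i/\ell_j|=\log|e_i|_q-\log|e_j|_q .
\]
By Lemma \ref{pot}(3), the ratios $\ell_i/\ell_j$ are meromorphic across $D$. Hence the reduction extends to $X$, and $L=\det\Lie(\mathcal P)$.

\emph{Step 5: the degree.} On $Y$ we have $w=\log|a|+\log|\ell|_{h_0}$, so $\Delta w\ge-c_1(L,h_0)$. Near $D$ the function $w$ is subharmonic, because $\Delta w\ge-C\beta$. By Lemma \ref{CW},
\[
0=\int_X\Delta w\ge-\int_Yc_1(L,h_0)=-\pdeg L .
\]
This contradicts stability.
\end{proof}

\subsection{The correspondence}

A homomorphism to $K$ is \emph{irreducible} if its image lies in no proper parabolic subgroup of $G$.

\begin{theorem}\label{main}
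Let $D\subset X$ be a nonempty closed polar set, and $G$ a connected reductive group. For a parahoric $G$--torsor $\cE$ on $(X,D)$, the following are equivalent:
\begin{enumerate}
\item $\cE$ is polystable;
\item $\cE(W)$ is polystable for every finite dimensional $G$--module $W$;
\item $\cE(W)$ is polystable for one faithful $G$--module $W$;
\item $\cE$ has an adapted flat metric;
\item $\cE\simeq\cE_\rho$ for some $\rho:\pi_1(X\setminus D)\to K$ of bounded variation.
\end{enumerate}
The map $\rho\mapsto\cE_\rho$ is a bijection from the $K$--conjugacy classes of homomorphisms of bounded variation to the isomorphism classes of polystable parahoric torsors. The torsor $\cE_\rho$ is stable if and only if $\rho$ is irreducible.
\end{theorem}

Condition (2) is the definition of polystability used in \cite[Definition 10.3]{BBP}.

\begin{proof}
Conditions (4) and (5) are equivalent by Proposition \ref{extension} and Lemma \ref{isom}. Proposition \ref{exist}, applied to a Levi subgroup, shows that (1) implies (4).

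Next we prove the assertion on stability. For a line subbundle $L\subset E(W)$ of $\cE_\rho$, we have $c_1(L,h_\rho)\le0$, with equality everywhere if and only if $L$ is parallel. By Lemma \ref{CW}, the characters have degree zero. Also $\pdeg\det\Lie(\mathcal P)\le0$, with equality exactly for parallel reductions.

Every parallel reduction over $Y$ extends to $X$. Indeed, the orthogonal projection onto the corresponding line is holomorphic, with norm $1$ for $h_\rho$. So it is meromorphic on $X$, by Lemma \ref{pot}(2) and (3). Thus $\cE_\rho$ is stable if and only if $\rho$ is irreducible.

Now assume (5). Let $Z$ be a maximal torus of the centralizer of $\rho$ in $K$, and let $M$ be the centralizer of $Z$ in $G$. This is a Levi subgroup, and $\rho$ takes values in its maximal compact subgroup $K\cap M$. If the image lay in a proper parabolic subgroup of $M$, it would centralize a torus of $K\cap M$ that is not central in $M$. This would contradict the maximality of $Z$. So $\rho$ defines a stable $M$--torsor. Its extension to $G$ is $\cE_\rho$, by Lemma \ref{isom}. This proves (1).

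An adapted flat metric on $\cE$ induces one on $\cE(W)$. So (4) implies (2), by what we have proved, applied to $\GL(W)$. Clearly (2) implies (3).

Assume (3). We may take $V=W$. The torsor $\cE(V)$ has an adapted flat metric $k$. By Lemma \ref{compare}, the function $d(h_0,k)$ is subharmonic in a neighbourhood of $D$, so it is bounded on $Y$. The maximum principle on $Y_n$ gives $d(h_n,k)\le\sup d(h_0,k)$. Hence $d(h_n,h_0)$ is uniformly bounded, and (4) follows.

It remains to prove injectivity. Let $h,h'$ be adapted flat metrics on one torsor. By Lemma \ref{compare}, $d(h,h')$ is bounded. So the identity map is a bounded holomorphic section $\Phi$ of the unitary flat bundle ${\rm Hom}((E(V),h),(E(V),h'))$. Its squared Hilbert--Schmidt norm extends subharmonically to $X$, and is therefore constant. The Laplacian of this function is a positive multiple of $|\nabla\Phi|^2$, so $\Phi$ is parallel. The two flat connections thus coincide. Their monodromies are conjugate in $G$, and hence in $K$ by the polar decomposition.
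\end{proof}

\begin{corollary}
Suppose that $D$ has finitely many accumulation points. Then the polystable parahoric torsors, described in Remark \ref{countable}, correspond bijectively to the conjugacy classes of homomorphisms $\rho:\pi_1(X\setminus D)\to K$ with
\[
\sum_x\|\rho(\gamma_x)-1\|<\infty .
\]
Here $x$ runs over the isolated points of $D$, and $\gamma_x$ is a small loop around $x$.
\end{corollary}

\begin{proof}
The sum is at most $\Var(\rho)$. Conversely, a disc containing an accumulation point contributes at most $2$ to the variation. For any other admissible disc, $\rho(\partial Q)$ is a finite product of conjugates of the $\rho(\gamma_x)$ with $x\in Q$. Finally, $u\mapsto\|u-1\|$ is subadditive on $K$.
\end{proof}

\subsection{The hypotheses cannot be weakened}\label{sharp}

Assume that $G$ is nontrivial.

\begin{proposition}
Let $D\subsetneq X$ be closed and not polar. Then every holomorphic $G$--bundle on $X$ has a flat metric over $X\setminus D$ at a bounded distance from a smooth metric on $X$.
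\end{proposition}

\begin{proof}
Take a smooth metric $h_0$ on $X$, and put $\beta=|F_{h_0}|$. As $D$ is not polar, it carries a positive measure $\sigma$ with bounded potential and the same mass as $\beta$. The equation $\Delta w=\sigma-\beta$ has a bounded solution on $X$. Solve the Dirichlet problem with boundary value $h_0$ on an exhaustion of $X\setminus D$. By \eqref{sub}, the solutions satisfy $d(h_n,h_0)\le w-\inf w$. Pass to a limit.
\end{proof}

Such a metric is adapted to the zero weights, and the bundle can be unstable. So the equivalence of (1) and (4) in Theorem \ref{main} holds for a closed set $D$ if and only if $D$ is polar.

\begin{remark}
Every infinite closed polar set admits homomorphisms of unbounded variation. Choose admissible discs $Q_i$ with disjoint closures, tending to an accumulation point $p$ of $D$ and not containing it, and points $x_i\in Q_i\cap D$. Let $f$ be holomorphic on $X\setminus\{p\}$, with simple zeros at the $x_i$ and no others. Take $\xi\in\fm$ with $e^{2\pi\sqrt{-1}\xi}\ne1$. The monodromy of $f^\xi$ has infinite variation. By Proposition \ref{extension}, it comes from no parahoric torsor.
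\end{remark}

\begin{remark}\label{incoherent}
Coherence is necessary by Proposition \ref{weights}, and it is not automatic. Let $\mu$ be any nonzero non-atomic measure on $D\cap B$, and $G={\rm SL}(2,\CC)$. Choose $r_j\downarrow0$ such that $\tau_x(r_j)\ge j^2$ outside a set of measure $2^{-j}$. Take successively finer finite partitions of $D\cap B$ into Borel sets of diameter less than $r_j$. Let $\eps_j=\pm1$ be a measurable function with mean zero on each piece of the $j$-th partition. Put $\varphi=\sum_{j\ge1}10^{-j}\eps_j$, and let $\theta_x$ be the conjugate of ${\rm diag}(1,-1)$ by the rotation through $\varphi(x)$.

Take any $S$ of positive measure. For large $j$, the set $S\cap\{\tau_x(r_j)\ge j^2\}$ contains more than half the mass of some piece. That piece contains $x,y\in S$ with $\tau_x(|x-y|)\ge j^2$ and $\eps_j(x)\neq\eps_j(y)$. Then $10^{-j}\le|\varphi(x)-\varphi(y)|\le 1$. Since
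\[
\|e^{-t\theta_x}e^{t\theta_y}\|\ge e^{2t}|\sin(\varphi(x)-\varphi(y))|,
\]
condition \eqref{coh} fails along $t=j^2$. So these weights admit no adapted flat metric, even locally.
\end{remark}

\end{document}
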